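\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Lf}{\mathsf{L}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\KW}{\mathit{KW}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\{0,1\}}
\newcommand{\PM}{\{\pm1\}}
\newcommand{\vg}{\vec g}

\title{Standard Composition with Exponentially Hard Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture of Karchmer, Raz, and Wigderson (KRW) asserts that formula depth
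is roughly additive under composition, and it implies
$\mathbf{P}\not\subseteq\mathbf{NC}^1$. Composition theorems with a maximally
hard inner function are known for modified problems, such as Meir's strong
composition, but these do not give lower bounds on formulas.

We prove a composition theorem for formulas with exponentially hard inner
functions. For every $f$ on $m$ bits there are such functions $g_1,\dots,g_m$
for which the composition is larger than each of them by a factor of
$\adeg(f)^2/\mathrm{polylog}(m)$, where $\adeg$ is the approximate degree. This
is the factor predicted by the KRW conjecture whenever Khrapchenko's bound is
tight for $f$. When $f$ is parity, independent uniformly random inner functions
work, and depth is additive up to $O(\log\log m)$.

We also show that additivity fails by a constant factor if the inner functions
have many output bits. For \emph{every} $f:\B^n\to\B$ and $g:\B^n\to\B^n$, the
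function $f(g(x)\oplus g(y))$ has depth at most $(17/9+o(1))\,n$. Composing
optimal formulas for random $f$ and $g$ gives depth $(2-o(1))\,n$.
\end{abstract}

\section{Introduction}

No function in $\mathbf{P}$ is known to require circuits of super-logarithmic
depth. The best lower bound for an explicit function on $n$ bits is still
H{\aa}stad's $(3-o(1))\log n$ \cite{H98}, whose lower-order terms were later
improved \cite{T14,T17}.

One route to stronger bounds, due to Karchmer, Raz, and Wigderson \cite{KRW95},
goes through composition. Let $f$ be a Boolean function on $m$ bits and let
$\vg=(g_1,\dots,g_m)$ be Boolean functions. Their composition takes a matrix $X$
with rows $X_1,\dots,X_m$ and outputs
\[
(f\diamond\vg)(X)=f\bigl(g_1(X_1),\dots,g_m(X_m)\bigr).
\]
We write $f\diamond g$ when all the $g_i$ equal $g$. Let $\Lf$ and $\D$ denote
de Morgan formula size and depth, and put $\Lf(\vg)=\max_i\Lf(g_i)$ and
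$\D(\vg)=\max_i\D(g_i)$. Substituting formulas for the $g_i$ into a formula for
$f$ gives size $\Lf(f)\cdot\Lf(\vg)$ and depth $\D(f)+\D(\vg)$.

\begin{conjecture}[KRW, informal]
For non-constant functions, $\D(f\diamond g)\approx\D(f)+\D(g)$.
\end{conjecture}

The conjecture cannot hold in a strong form for all pairs of functions
\cite{KK26}. To separate $\mathbf{P}$ from $\mathbf{NC}^1$, however, it would be
enough to prove it for every outer function and for \emph{some} very hard inner
functions, for example random ones.

\paragraph{The communication complexity approach.}
In the relation $\KW_F$, Alice and Bob hold inputs on which $F$ takes different
values, and they look for a coordinate where the inputs differ. Its
communication complexity equals $\D(F)$ \cite{KW90}. For $F=f\diamond\vg$, the
natural protocol first finds a row $i$ with $g_i(X_i)\ne g_i(Y_i)$ and then
searches inside it. Meir \cite{M23} distinguished two obstacles to proving this
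protocol optimal. The players might find their answer in some other row, and
they might use the same bits for both searches. He removed the first obstacle by
definition, through a game called \emph{strong composition} in which the other
rows are not valid answers, and proved a lower bound for that game. Strong
composition is not the KW relation of a function, so the bound does not apply to
formulas.

\subsection{Our results}

We work with standard composition, where both obstacles are present. Call the
pair $(m,n)$ \emph{admissible} if $n$ exceeds a suitable absolute constant and
$4\le m\le 2^{2^{n/2}}$. Let $\adeg(f)$ denote the approximate degree of $f$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $(m,n)$ be admissible and let $f$ be a non-constant function on $m$ bits.
There are functions $g_1,\dots,g_m$ on $O(n\log m)$ bits, each of formula size
$\Omega(2^n/\log n)$, such that
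\begin{align*}
\Lf(f\diamond\vg)&\ge\Omega\bigl(\adeg(f)^2\cdot\Lf(\vg)/\log^3 m\bigr),\\
\D(f\diamond\vg)&\ge 2\log\adeg(f)+\D(\vg)-O(\log\log m).
\end{align*}
\end{theorem}

Khrapchenko's lower bound \cite{K71} on $\Lf(f)$ is always $O(\adeg(f)^2)$
\cite{ABKRT21}. Hence Theorem~\ref{thm:main} gives
$\Lf(f\diamond\vg)\ge\Lf(f)\cdot\Lf(\vg)/\mathrm{polylog}(m)$ for every $f$ for
which that bound is tight.

For uniformly random inner functions we prove a similar statement in terms of
the average sensitivity $\I(f)$.

\begin{theorem}\label{thm:uniform}
Let $(m,n)$ be admissible and let $f$ be a non-constant function on $m$ bits. If
$g_1,\dots,g_m$ are independent uniformly random functions on $n$ bits, then with
probability $1-2^{-\Omega(2^n)}$,
\[
\Lf(f\diamond\vg)\ge\Omega\left(\frac{\I(f)^2}{\log^5 m}\cdot\frac{2^n}{\log n}\right).
\]
In particular, for the parity function $\oplus_m$, with the same probability,
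\[
\D(\oplus_m\diamond\vg)\ge\D(\oplus_m)+\D(\vg)-O(\log\log m).
\]
\end{theorem}

The method also handles a single explicit inner function, a variant of Andreev's
function \cite{A87}.

\begin{corollary}\label{cor:explicit}
For every sufficiently large $n$ there is an explicit function $A_n$ on
$s=\Theta(n^32^n)$ bits with $\Lf(A_n)=s^{3-o(1)}$, such that every non-constant
$f$ on at most $2^{n^2-4}$ bits satisfies
\[
\Lf(f\diamond A_n)\ge\adeg(f)^2\cdot\Lf(A_n)/\mathrm{polylog}(s).
\]
\end{corollary}

Our last result goes in the opposite direction. It concerns inner functions with
many output bits, as in the XOR composition of Mihajlin and Smal \cite{MS21}.

\begin{theorem}\label{thm:barrier}
Fix $r\ge2$. For all $f:\B^n\to\B$ and $g_1,\dots,g_r:\B^n\to\B^n$, the function
$f(g_1(x_1)\oplus\dots\oplus g_r(x_r))$ has depth at most
\[
\left(2-\frac1{4r+1}+o(1)\right)n.
\]
\end{theorem}

If $f$ and the $g_i$ are random, then $f$ and every output bit of every $g_i$
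have depth $n-o(n)$. Additivity therefore fails here by a constant factor for
almost all functions. The theorem includes the block composition
$f(g_1(x_1),\dots,g_r(x_r))$ in which each $g_i$ has $n/r$ output bits.

These results have the following limitations.
\begin{itemize}
\item They do not improve the $(3-o(1))\log n$ bound. That would take a gain of
more than $m^2$ from the outer function, whereas $\adeg(f)\le m$. For the same
reason, they say nothing about the weak KRW conjecture as stated in \cite{M23},
which permits an error of $O(\log(mn))$.
\item Restricting to one row at a time gives the easy bound
$\Lf(f\diamond\vg)\ge\sum_i\Lf(g_i)$, summed over the relevant variables of $f$.
Theorem~\ref{thm:main} improves on it when $\adeg(f)$ is well above $\sqrt m$.
For parity, the gain rises from $m$ to nearly $m^2$.
\item Theorems \ref{thm:main} and \ref{thm:uniform} use a different inner
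function in each row, as in \cite{M20}. Our proof needs their independence, and
does not cover $m$ copies of one random function.
\item Theorem~\ref{thm:barrier} does not refute the XOR-KRW conjecture of
\cite{MS21}, which asks only for a gain of $\varepsilon n$. It shows that
$\varepsilon\le1-1/(4r+1)$ when there are $r$ summands.
\end{itemize}

\paragraph{Previous work.}
For standard composition, the conjecture is known for every outer function when
the inner function is parity \cite{H98,DM18} or, more generally, has a tight soft
adversary bound \cite{FMT21}. Those inner functions have formulas of at most
quadratic size. Theorem~\ref{thm:main} reverses the roles: the tightness
assumption is on the outer function, and the inner functions are exponentially
hard.

Gavinsky, Meir, Weinstein, and Wigderson \cite{GMWW17} suggested outer parity as
a next case to study. Chukhin, Kulikov, and Mihajlin \cite{CKM25} treated the
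\emph{strong} composition of parity with a random function.
Theorem~\ref{thm:uniform} is an analogue for standard composition with
independent inner functions. Hard inner functions have also been handled when
the outer function is replaced by the universal relation \cite{MS21,W23,CKMS26}.

The counterexample of \cite{KK26} is a specific function of nearly quadratic
formula size. Theorem~\ref{thm:barrier} concerns a different operation, but holds
for all functions.

\subsection{Our techniques}

We sketch the lower bound for parity, ignoring logarithmic factors. Let $N=2^n$,
and suppose that $\oplus_m\diamond\vg$ has a formula of size $MN$.

\subsubsection{A structure theorem for formulas}
Cut the formula into about $M$ pieces, each of size somewhat below $N$. The pieces
are combined by a formula of size about $M$, which has approximate degree
$O(\sqrt M)$. The original formula is therefore close to a linear combination,
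of total weight about $2^{\sqrt M}$, of formulas of size $\sqrt M\cdot N$. If
$M\ll m^2$, each of these smaller formulas has a description much shorter than
the $mN$ bits of $\vg$.

\subsubsection{A correlation bound}
A fixed function has correlation above $2^{-m}$ with $\oplus_m\diamond\vg$ with
probability only $2^{-\Omega(mN)}$. This is small enough for a union bound over
all the smaller formulas. The linear combination then has correlation at most
about $2^{\sqrt M-m}$ with the composition, which forces $M\gtrsim m^2$. The
argument never asks which row a protocol examines, so the first obstacle does not
arise. For a general outer function we replace parity by a dual polynomial.

\subsubsection{Comparison with previous works}
The structure theorem is essentially Tal's \cite{T17}, who used it to turn
average-case hardness into larger worst-case lower bounds. The correlation bound
is an application of hypercontractivity, close in spirit to the bounds on XOR
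random access codes of Ben-Aroya, Regev, and de Wolf \cite{BRW08}. Our
contribution is to combine the two at the scale of one inner truth table, where
each supplies a factor of $m$.

The protocol behind Theorem~\ref{thm:barrier} adapts the interpolation idea of
Cook and Mertz \cite{CM24} from space to depth. Alice's first message encodes most
of the input of $f$, and also serves as part of an address into the tables of the
$g_i$.

\subsection{The organization of the paper}
Section~\ref{sec:prelim} collects the known facts that we use.
Section~\ref{sec:main} states a general lower bound and derives Theorems
\ref{thm:main} and \ref{thm:uniform} and Corollary~\ref{cor:explicit} from it.
Sections \ref{sec:structure} and \ref{sec:corr} develop the two tools, and
Section~\ref{sec:proof} proves the general bound. Section~\ref{sec:barrier}
proves Theorem~\ref{thm:barrier}.

\section{Preliminaries}\label{sec:prelim}

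Logarithms are binary. Until Section~\ref{sec:barrier}, Boolean values are $\pm1$,
with $-1$ meaning true, so that parity is a product. Implicit constants are
absolute, except that in Section~\ref{sec:barrier} they may depend on $r$.

\subsection{Formulas}
A formula is a binary tree with AND and OR gates whose leaves are literals or
constants. Its size is the number of leaves. Clearly $\D(f)\ge\log\Lf(f)$. Parity
on $t$ bits has a formula of depth $2\lceil\log t\rceil$ and size at most $4t^2$.

\begin{fact}\label{f:count}
At most $(32v)^s$ functions on $v$ variables have formulas of size at most $s$.
Consequently, a random function on $n$ bits has formula size
$\Omega(2^n/\log n)$ except with probability $2^{-2^{n-1}}$.
\end{fact}

Indeed, after padding to exactly $s$ leaves there are at most $4^s$ trees, $2^s$
choices of gates, and $(2v+2)^s$ choices of leaves.

\begin{fact}[\cite{L60,G78}]\label{f:upper}
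Every function $g$ on $n\ge2$ bits satisfies $\Lf(g)=O(2^n/\log n)$ and
$\D(g)\le n-\log\log n+O(1)$.
\end{fact}

\begin{fact}[\cite{H98,T14}]\label{f:shrink}
Every non-constant $h$ on $v\ge2$ bits satisfies
$\Lf(h\diamond\oplus_t)=\Omega(t^2\,\Lf(h)/\log^2v)$.
\end{fact}

This is the usual consequence of shrinkage. By \cite{T14}, a random restriction
that keeps each variable with probability $p$ takes size $L$ to expected size
$O(p^2L+p\sqrt L)$. For $p=\min\{1,\ln(2v)/t\}$, all $v$ blocks keep a variable
with probability at least $1/2$.

\subsection{Polynomials}
For $\psi:\PM^m\to\R$ we write $\psi=\sum_S\hat\psi(S)\chi_S$, where
$\chi_S(a)=\prod_{i\in S}a_i$. Expectations are over the uniform distribution.
The average sensitivity of a Boolean $f$ is $\I(f)=\sum_S|S|\hat f(S)^2$. Its
approximate degree $\adeg(f)$ is the least degree of a real polynomial that is
within $1/3$ of $f$ at every point.

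\begin{fact}[linear programming duality]\label{f:dual}
If $\adeg(f)=d\ge1$, then there is $\psi:\PM^m\to\R$ with $\E|\psi|=1$,
$\E[f\psi]\ge1/3$, and $\hat\psi(S)=0$ for all $|S|<d$.
\end{fact}

\begin{fact}[\cite{R11,BBCMW01}]\label{f:approx}
For every formula of size $M$ and every $0<\delta\le1/2$, some multilinear
polynomial of degree $O(\sqrt M\log(2/\delta))$ is within $\delta$ of the formula
on all Boolean inputs.
\end{fact}

\begin{fact}[hypercontractivity \cite{B70}]\label{f:hyper}
If $Z$ is a multilinear polynomial in independent uniform signs and $q\ge2$, then
$(\E|Z|^q)^{2/q}\le\sum_J(q-1)^{|J|}\hat Z(J)^2$.
\end{fact}

\section{Main theorem}\label{sec:main}

\subsection{The general lower bound}\label{sec:setting}

All three lower bounds come from the following setting. Fix positive integers
$m,\ell,n$, a number $N\ge16$, and sets $U_{ij}\subseteq\PM^n$ of size at least
$N$, for $i\in[m]$ and $j\in[\ell]$. The $i$-th row of an input $X$ is
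$(b_i,x_{i1},\dots,x_{i\ell})$, where $b_i\in\PM$ and $x_{ij}\in\PM^n$. Let
$\mathcal X$ be the set of inputs with $x_{ij}\in U_{ij}$ for all $i,j$. There are
$v=m(\ell n+1)$ input bits, and we put $\lambda=\log(32v)$.

Choose independent uniformly random \emph{tables} $T_{ij}:U_{ij}\to\PM$, and
define $G:\mathcal X\to\PM^m$ by
\[
G(X)_i=b_i\prod_{j=1}^{\ell}T_{ij}(x_{ij}).
\]
Because of the bits $b_i$, if $X$ is uniform in $\mathcal X$ then $G(X)$ is
uniform in $\PM^m$, for every choice of the tables.

\begin{definition}
Let $k\ge1$ and $2^{-k}<\varepsilon\le1$. A function $\psi:\PM^m\to\R$ is a
\emph{$(k,\varepsilon)$-test} for $f$ if
\[
\E|\psi|\le1,\qquad \E[f\psi]\ge\varepsilon,\qquad
\sum_S16^{-\ell|S|}\,\hat\psi(S)^2\le16^{-k}.
\]
\end{definition}

\begin{theorem}\label{thm:general}
Suppose that $N\ge32\lambda$ and that $f$ has a $(k,\varepsilon)$-test. With
probability at least $1-2^{-N/32}$ over the tables, every formula that agrees with
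$f(G(X))$ on $\mathcal X$ has size
\[
\Omega\left(\frac{k^2}{\log^2(2k)\,\log^2(4/\varepsilon)}\cdot\frac N\lambda\right).
\]
\end{theorem}

A dual polynomial is a test as soon as $\ell$ is logarithmic in $m$.

\begin{lemma}\label{lem:adeg}
Suppose that $f$ is non-constant, $\ell\ge\log m+4$, and $N\ge32\lambda$. With
probability at least $1-2^{-N/32}$, every formula that agrees with $f(G(X))$ on
$\mathcal X$ has size $\Omega(\adeg(f)^2N/\lambda)$.
\end{lemma}

\begin{proof}
Let $d=\adeg(f)$ and take $\psi$ from Fact~\ref{f:dual}. Since
$|\hat\psi(S)|\le\E|\psi|=1$ and $m\le2^\ell/16$,
\[
\sum_S16^{-\ell|S|}\hat\psi(S)^2\le\sum_{j\ge d}\bigl(m\,16^{-\ell}\bigr)^j
\le\sum_{j\ge d}\bigl(8^{-\ell}/16\bigr)^j\le8^{-\ell d}\le16^{-\ell d/2}.
\]
Put $k=\ell d/2$. Then $k\ge2$, so $2^{-k}<1/3$ and $\psi$ is a $(k,1/3)$-test.
Since $d\le m$, we have $\log(2k)\le2\ell$, and hence $k/\log(2k)\ge d/4$. Now
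apply Theorem~\ref{thm:general}.
\end{proof}

\subsection{Proofs of the composition theorems from the general bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ell=\lceil\log m\rceil+4$, $U_{ij}=\PM^n$, and $N=2^n$, and let
$g_i(X_i)=G(X)_i$. We have $\lambda=O(\log m+\log n)$, so admissibility gives
$N\ge32\lambda$. By Lemma~\ref{lem:adeg}, except with probability $2^{-N/32}$,
\begin{equation}\label{eq:main}
\Lf(f\diamond\vg)\ge\Omega\left(\frac{\adeg(f)^2}{\log m}\cdot\frac{2^n}{\log n}\right).
\end{equation}
The table $T_{i1}$ is a restriction of $g_i$. By Fact~\ref{f:count} and a union
bound, all the $g_i$ have formula size $\Omega(2^n/\log n)$ except with
probability $m\,2^{-N/2}$. Fix tables for which both events occur.

Each $g_i$ is the parity of one variable and $\ell$ functions on $n$ bits. By
Fact~\ref{f:upper},
\[
\Lf(\vg)=O(\log^2m\cdot2^n/\log n),\qquad
\D(\vg)\le n-\log\log n+O(\log\log m).
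\]
Comparing these with \eqref{eq:main} and with its logarithm gives the two claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Suppose first that $\I(f)\le4\log m$. With the required probability, every $g_i$
has formula size $\Omega(2^n/\log n)$, and in particular is non-constant. Some
$g_i$ or its negation is then a restriction of $f\diamond\vg$, which proves the
size bound.

Now suppose that $\I(f)>4\log m$. Write an input of $g_i$ as $(b,x)$ with
$b\in\PM$, and let
\[
U_i=\{x\in\PM^{n-1}:g_i(1,x)\ne g_i(-1,x)\}.
\]
By the Chernoff bound, all the $U_i$ have size at least $N=2^{n-3}$ except with
probability $2^{-\Omega(2^n)}$. Condition on any such choice of these sets. The
values $T_i(x)=g_i(1,x)$ for $x\in U_i$ remain independent and uniform, and
$g_i(b,x)=b\,T_i(x)$ for $x\in U_i$. This is the setting of
Section~\ref{sec:setting} with $\ell=1$ and with $n-1$ in place of $n$.

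Let $k=\I(f)/2$ and $W=\sum_{|S|\ge k}\hat f(S)^2$. From $\I(f)\le k+mW$ we get
$W\ge1/m$. The function
\[
\psi=W^{-1/2}\sum_{|S|\ge k}\hat f(S)\chi_S
\]
has $\E[\psi^2]=1$ and $\E[f\psi]=\sqrt W\ge m^{-1/2}>2^{-k}$. It is therefore a
$(k,m^{-1/2})$-test. Theorem~\ref{thm:general} gives the size bound, since $k\le m$
and $\lambda=O(\log m\cdot\log n)$.

For parity, $\I(\oplus_m)=m$ and $\D(\oplus_m)\le2\log m+2$. The depth bound
follows by taking logarithms and using Fact~\ref{f:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Let $\ell=n^2$ and $N=2^n$. The input of $A_n$ consists of the truth tables of
$\ell$ functions $T_1,\dots,T_\ell$ on $n$ bits, and of $\ell n+1$ further blocks
of $N$ bits each. The parities of these blocks form a string
$(b,x_1,\dots,x_\ell)$, and the output is $b\prod_jT_j(x_j)$.

A table lookup has a formula with $O(N)$ leaves in the table and address bits. An
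address bit has a formula of size at most $4N^2$. Hence $\Lf(A_n)=O(\ell^2N^3)$.

In $f\diamond A_n$, fix the tables in the $i$-th row to be
$T_{i1},\dots,T_{i\ell}$, chosen according to Lemma~\ref{lem:adeg} with
$U_{ij}=\PM^n$. The lemma applies because $\lambda=O(n^2)$. The restricted function
is $h\diamond\oplus_N$, where $h(X)=f(G(X))$. Fact~\ref{f:shrink} now gives
\[
\Lf(f\diamond A_n)\ge\adeg(f)^2\cdot N^3/\mathrm{poly}(n).
\]
Taking $f$ to be a single variable shows that $\Lf(A_n)=s^{3-o(1)}$.
\end{proof}

\section{A structure theorem for formulas}\label{sec:structure}

In this section we approximate a formula by a linear combination of smaller
formulas, following \cite{T17}. We start with a decomposition lemma from
\cite{IMZ12,T14}, and include a proof for completeness.

\begin{lemma}\label{lem:decomp}
Let $\sigma$ be a positive integer and let $\Phi$ be a formula of size $L>\sigma$.
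Then $\Phi$ is equivalent to $\Psi(\varphi_1,\dots,\varphi_{M'})$, where $\Psi$ is
a read-once formula with $M'\le10L/\sigma$ leaves and each $\varphi_j$ is a formula
of size at most $\sigma$.
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if it has more than $\sigma$ leaves below it, and
\emph{light} otherwise. The \emph{type} of a heavy vertex is its number of heavy
children. Vertices of type $0$ have disjoint subtrees, so there are at most
$L/\sigma$ of them. There are fewer vertices of type $2$ than of type $0$. The
vertices of type $1$ form maximal downward paths, each followed by its own vertex
of type $0$ or $2$. There are thus at most $2L/\sigma$ such paths.

Give a vertex of type $1$ a weight equal to the size of its light child. Split
each path greedily into segments of weight at most $\sigma$. Two consecutive
segments have total weight above $\sigma$, so a path of weight $w$ has at most
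$2w/\sigma+1$ segments. The total number of segments is at most $4L/\sigma$.

A segment computes a function of the input and of the value $z$ of the heavy
vertex just below it. This function is monotone in $z$, so it equals
$\alpha\vee(\beta\wedge z)$, where $\alpha$ and $\beta$ are obtained by setting $z$
to false and to true. After simplification, both have size at most $\sigma$.

Replace every segment by this expression. Take as pieces all the formulas
$\alpha$ and $\beta$, together with the two children of each vertex of type $0$.
There are at most $8L/\sigma+2L/\sigma$ pieces.
\end{proof}

\begin{theorem}[structure theorem]\label{thm:structure}
Let $\sigma$ be a positive integer, let $\Phi$ be a formula of size $L>\sigma$, and
let $0<\delta\le1/2$. Put $M=10L/\sigma$. There are a positive integer
$\rho=O(\sqrt M\log(2/\delta))$, formulas $h_1,h_2,\dots$ of size at most
$\rho\sigma$, and real numbers $c_1,c_2,\dots$ such that
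\[
\Bigl|\Phi(X)-\sum_tc_th_t(X)\Bigr|\le\delta\ \text{ for all }X,
\qquad\text{and}\qquad
\sum_t|c_t|\le2(2M+2)^\rho.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:decomp}. By Fact~\ref{f:approx}, $\Psi$ is approximated within
$\delta$ by a multilinear polynomial of degree at most $\rho$. Write this
polynomial as $\sum_J\gamma_J\prod_{j\in J}z_j$, where $z_j\in\B$ indicates that
the $j$-th input of $\Psi$ is true. Its absolute value is at most $2$ on Boolean
inputs, so M\"obius inversion gives $|\gamma_J|\le2\cdot2^{|J|}$. There are at most
$(M+1)^\rho$ sets $J$ of size at most $\rho$, and hence
$\sum_J|\gamma_J|\le2(2M+2)^\rho$.

Substituting the pieces turns a non-empty product $\prod_{j\in J}z_j$ into
$(1-h_J)/2$, where $h_J=\bigwedge_{j\in J}\varphi_j$ is viewed as a $\pm1$-valued
function. Both $h_J$ and the constant $1$ have formulas of size at most
$\rho\sigma$. This rewriting does not increase the sum of the absolute values of
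the coefficients.
\end{proof}

\section{A correlation bound for random tables}\label{sec:corr}

We return to the setting of Section~\ref{sec:setting}. In the next lemma, the
correlation is exponentially small in $k$, while the failure probability is
exponentially small in $kN$. Both are needed.

\begin{lemma}\label{lem:corr}
Let $\psi$ be a $(k,\varepsilon)$-test, and let $h:\mathcal X\to[-1,1]$ be fixed
independently of the tables. Then
\[
\Pr_{T}\Bigl[\ \bigl|\E_{X\in\mathcal X}[h(X)\,\psi(G(X))]\bigr|>2^{-k}\Bigr]\le2^{-kN/16}.
\]
\end{lemma}

\begin{proof}
Let $Z=\E_X[h(X)\psi(G(X))]$, viewed as a function of the table entries. For
$S\subseteq[m]$ let $U_S=\prod_{i\in S}\prod_{j\in[\ell]}U_{ij}$. For $x\in U_S$,
let $h_S(x)\in[-1,1]$ be the expectation of $h(X)\prod_{i\in S}b_i$, conditioned on
the addresses in the rows of $S$ being $x$. Expanding $\psi$ gives
\[
Z=\sum_{S\subseteq[m]}\ \sum_{x\in U_S}\frac{\hat\psi(S)\,h_S(x)}{|U_S|}
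\prod_{i\in S}\prod_{j=1}^\ell T_{ij}(x_{ij}).
\]
Different pairs $(S,x)$ give different multilinear monomials in the table entries.
The monomials that belong to $S$ have degree $\ell|S|$, and the squares of their
coefficients sum to at most
\[
\hat\psi(S)^2/|U_S|\le\hat\psi(S)^2N^{-\ell|S|}.
\]
Apply Fact~\ref{f:hyper} with $q=1+N/16\ge2$:
\[
(\E|Z|^q)^{2/q}\le\sum_S(N/16)^{\ell|S|}\,N^{-\ell|S|}\,\hat\psi(S)^2\le16^{-k}.
\]
Markov's inequality gives
$\Pr[|Z|>2^{-k}]\le(4^{-k}/2^{-k})^q\le2^{-kN/16}$.
\end{proof}

\section{Proof of the general lower bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\psi$ be the test, and let $\sigma=\lfloor N/(32\lambda)\rfloor$. Then
$\sigma\ge1$ and $\sigma\ge N/(64\lambda)$. By Fact~\ref{f:count}, at most
$2^{\lambda k\sigma}\le2^{kN/32}$ functions have formulas of size at most
$k\sigma$. By Lemma~\ref{lem:corr} and a union bound, with probability at least
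$1-2^{-kN/32}\ge1-2^{-N/32}$,
\begin{equation}\label{eq:small}
\bigl|\E_X[h(X)\psi(G(X))]\bigr|\le2^{-k}
\quad\text{for every formula $h$ of size at most $k\sigma$.}
\end{equation}
Fix such tables, and let $\Phi$ be a formula of size $L$ that agrees with
$f(G(X))$ on $\mathcal X$. Since $G(X)$ is uniform,
\[
\E_X[\Phi(X)\psi(G(X))]=\E[f\psi]\ge\varepsilon>2^{-k}.
\]
By \eqref{eq:small}, this already implies $L>\sigma$.

Apply Theorem~\ref{thm:structure} with $\delta=\varepsilon/2$, obtaining
$M=10L/\sigma$ and $\rho=O(\sqrt M\log(4/\varepsilon))$. We claim that
\begin{equation}\label{eq:k}
k\le\rho\log(2M+2)+\log(4/\varepsilon).
\end{equation}
This is immediate if $\rho>k$. If $\rho\le k$, then \eqref{eq:small} applies to
every $h_t$. Using $\E_X|\psi(G(X))|\le1$, we get
\[
\varepsilon\le\E_X[\Phi(X)\psi(G(X))]\le\frac\varepsilon2+2(2M+2)^\rho\cdot2^{-k},
\]
which rearranges to \eqref{eq:k}.

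If $M\le k^2$, then $\log(2M+2)\le2\log(2k)$, and \eqref{eq:k} yields
\[
M=\Omega\left(\frac{k^2}{\log^2(2k)\log^2(4/\varepsilon)}\right).
\]
If $M>k^2$, the same bound holds trivially. The theorem follows because
$L=M\sigma/10\ge MN/(640\lambda)$.
\end{proof}

\section{A barrier for inner functions with many outputs}\label{sec:barrier}

In this section we prove Theorem~\ref{thm:barrier}. Bits are now $0$ and $1$. Let
$F(x_1,\dots,x_r)=f(u)$, where $u=g_1(x_1)\oplus\dots\oplus g_r(x_r)$. We may assume
that $F$ is non-constant, and we give a protocol for $\KW_F$. Unprimed letters refer
to Alice's input and primed letters to Bob's.

\paragraph{Parameters.}
Put
\[
\beta=\lceil n^{1/3}\rceil,\qquad \kappa=2\beta+\lceil2\log n\rceil+2,\qquad
e=\left\lfloor\frac n{2r\kappa+\beta}\right\rfloor,\qquad d=e\beta.
\]
Then $d=n/(4r+1)-o(n)$ and $e\kappa=2d+o(n)$. Let $K$ be the field with $2^\kappa$
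elements, and let $H\subseteq K$ be an $\mathbb F_2$-subspace of dimension $\beta$.
Identify $K$ with $\B^\kappa$ and $H$ with $\B^\beta$ by linear maps, so that XOR
becomes addition in $K$.

Write $x_i=(p_i,w_i)$, where $p_i\in H^{2e}$ consists of the first $2d$ bits. Write
$u=(a,c)$, where $c\in H^e$ consists of the last $d$ bits. Since
$2re\kappa\le n-d$, we can further write $a=(a_0,a_1,\dots,a_r)$, where
$a_1,\dots,a_r\in K^{2e}$ and $a_0$ holds the remaining bits.

\paragraph{A polynomial identity.}
By interpolation on $H$, choose polynomials over $K$, of degree less than
$2^\beta$ in each variable, as follows.
\begin{itemize}
\item For each $i$ and $w$, an $e$-tuple $\tilde g_i(\cdot,w)$ of polynomials in
$2e$ variables, such that $\tilde g_i(p,w)$ equals the last $d$ bits of $g_i(p,w)$
for all $p\in H^{2e}$.
\item For each $a$, a polynomial $\tilde f(a,\cdot)$ in $e$ variables, such that
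$\tilde f(a,c)=f(a,c)$ for all $c\in H^e$.
\end{itemize}
Alice's input determines the univariate polynomial
\[
Q(\tau)=\tilde f\Bigl(a,\ \sum_{i=1}^r\tilde g_i(p_i+\tau a_i,\,w_i)\Bigr).
\]
We have $Q(0)=f(u)$. The degree of $Q$ is at most $2e^24^\beta<|K|-1$, so its
values over $K$ sum to zero. In characteristic two, this says that
\begin{equation}\label{eq:sum}
f(u)=\sum_{\tau\ne0}Q(\tau).
\end{equation}
The same identity holds for Bob's polynomial $Q'$.

\paragraph{The protocol.}
After each string that Alice sends in Steps 2--4, Bob uses $O(\log n)$ bits either to
name a position where his own string differs or to say that there is none.

\begin{enumerate}
\item Since $f(u)\ne f(u')$, the players' sums in \eqref{eq:sum} differ. They
repeatedly halve the range of summation and exchange partial sums, keeping a half on
which the sums differ. After $O(\kappa^2)=o(n)$ bits they know some $\tau\ne0$ with
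$Q(\tau)\ne Q'(\tau)$.

\item Alice sends $a_0$ and the vectors $v_i=p_i+\tau a_i$ for $i\in[r]$. This takes
$n-d$ bits.

Suppose Bob reports a difference. By exchanging $O(\kappa)$ bits at that position,
the players find a differing bit either in some $p_i$ or in $a$. In the first case
they are done. In the second case they exchange the corresponding bit of each
$g_i(x_i)$, and find an $i$ with $x_i\ne x_i'$. Alice then sends $x_i$. The total cost
is at most $(n-d)+n+o(n)$.

\item Otherwise $a_0=a_0'$ and $v_i=v_i'$ for all $i$. Alice sends
$y=\sum_i\tilde g_i(v_i,w_i)\in K^e$, which takes $2d+o(n)$ bits.

Suppose Bob reports a difference. The players exchange that coordinate of the $r$
summands, and find an $i$ with $\tilde g_i(v_i,w_i)\ne\tilde g_i(v_i,w_i')$. Hence
$w_i\ne w_i'$, and Alice sends $w_i$. The total cost is
$(n-d)+2d+(n-2d)+o(n)$.

\item Otherwise $y=y'$. Since
\[
\tilde f(a,y)=Q(\tau)\ne Q'(\tau)=\tilde f(a',y),
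\]
we have $a\ne a'$, and so $a_i\ne a_i'$ for some $i\in[r]$. As $v_i=v_i'$ and
$\tau\ne0$, it follows that $p_i\ne p_i'$. Alice sends all of $p_1,\dots,p_r$. The
total cost is $(n-d)+2d+2rd+o(n)$.
\end{enumerate}

In every case the players find a coordinate where their inputs differ. Since
$(2r+2)d\le(4r+1)d\le n$, each of the three totals is at most $2n-d+o(n)$. By
\cite{KW90},
\[
\D(F)\le2n-d+o(n)=\left(2-\frac1{4r+1}+o(1)\right)n,
\]
which proves Theorem~\ref{thm:barrier}.\qed

\begin{thebibliography}{BBCMW01}\small

\bibitem[ABKRT21]{ABKRT21} S. Aaronson, S. Ben-David, R. Kothari, S. Rao, and A. Tal.
Degree vs.\ approximate degree and quantum implications of Huang's sensitivity
theorem. STOC 2021.

\bibitem[And87]{A87} A. E. Andreev. On a method for obtaining more than quadratic
effective lower bounds for the complexity of $\pi$-schemes. \emph{Moscow Univ.\
Math.\ Bull.}, 1987.

\bibitem[BBCMW01]{BBCMW01} R. Beals, H. Buhrman, R. Cleve, M. Mosca, and R. de Wolf.
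Quantum lower bounds by polynomials. \emph{J. ACM}, 2001.

\bibitem[Bon70]{B70} A. Bonami. \'Etude des coefficients de Fourier des fonctions de
$L^p(G)$. \emph{Ann.\ Inst.\ Fourier}, 1970.

\bibitem[BRW08]{BRW08} A. Ben-Aroya, O. Regev, and R. de Wolf. A hypercontractive
inequality for matrix-valued functions with applications to quantum computing and
LDCs. FOCS 2008.

\bibitem[CKM25]{CKM25} N. Chukhin, A. S. Kulikov, and I. Mihajlin. Toward better depth
lower bounds: strong composition of XOR and a random function. STACS 2025.

\bibitem[CKMS26]{CKMS26} N. Chukhin, A. S. Kulikov, I. Mihajlin, and A. V. Smal.
Solving one of many instances is almost as hard as solving one. arXiv:2611.36230.

\bibitem[CM24]{CM24} J. Cook and I. Mertz. Tree evaluation is in space
$O(\log n\cdot\log\log n)$. STOC 2024.

\bibitem[DM18]{DM18} I. Dinur and O. Meir. Toward the KRW composition conjecture:
cubic formula lower bounds via communication complexity. \emph{Comput.\ Complexity},
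2018.

\bibitem[FMT21]{FMT21} Y. Filmus, O. Meir, and A. Tal. Shrinkage under random
projections, and cubic formula lower bounds for $\mathbf{AC}^0$. ITCS 2021.

\bibitem[Gas78]{G78} S. B. Gashkov. The depth of Boolean functions. \emph{Problemy
Kibernetiki}, 1978.

\bibitem[GMWW17]{GMWW17} D. Gavinsky, O. Meir, O. Weinstein, and A. Wigderson. Toward
better formula lower bounds: the composition of a function and a universal relation.
\emph{SIAM J. Comput.}, 2017.

\bibitem[H{\aa}s98]{H98} J. H{\aa}stad. The shrinkage exponent of de Morgan formulas
is 2. \emph{SIAM J. Comput.}, 1998.

\bibitem[IMZ12]{IMZ12} R. Impagliazzo, R. Meka, and D. Zuckerman. Pseudorandomness
from shrinkage. FOCS 2012.

\bibitem[Khr71]{K71} V. M. Khrapchenko. A method of obtaining lower bounds for the
complexity of $\pi$-schemes. \emph{Mat.\ Zametki}, 1971.

\bibitem[KK26]{KK26} A. Karchmer and M. Karchmer. A counterexample to a strong form
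of the KRW conjecture. arXiv:2612.41222.

\bibitem[KRW95]{KRW95} M. Karchmer, R. Raz, and A. Wigderson. Super-logarithmic depth
lower bounds via the direct sum in communication complexity. \emph{Comput.\
Complexity}, 1995.

\bibitem[KW90]{KW90} M. Karchmer and A. Wigderson. Monotone circuits for connectivity
require super-logarithmic depth. \emph{SIAM J. Discrete Math.}, 1990.

\bibitem[Lup60]{L60} O. B. Lupanov. On the complexity of the realization of functions
of the algebra of logic by formulas. \emph{Problemy Kibernetiki}, 1960.

\bibitem[Mei20]{M20} O. Meir. Toward better depth lower bounds: two results on the
multiplexor relation. \emph{Comput.\ Complexity}, 2020.

\bibitem[Mei23]{M23} O. Meir. Toward better depth lower bounds: a KRW-like theorem for
strong composition. FOCS 2023; arXiv:2306.00615.

\bibitem[MS21]{MS21} I. Mihajlin and A. Smal. Toward better depth lower bounds: the
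XOR-KRW conjecture. CCC 2021.

\bibitem[Rei11]{R11} B. Reichardt. Reflections for quantum query algorithms. SODA 2011.

\bibitem[Tal14]{T14} A. Tal. Shrinkage of de Morgan formulae by spectral techniques.
FOCS 2014.

\bibitem[Tal17]{T17} A. Tal. Formula lower bounds via the quantum method. STOC 2017.

\bibitem[Wu23]{W23} H. Wu. An improved composition theorem of a universal relation and
most functions via effective restriction. Preprint, 2023.

\end{thebibliography}
\end{document}
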